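\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[noend,noline,ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\res}{\mathrm{res}}

\title{\bf Logarithmic Approximation of Decision Trees\\ under Arbitrary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to identify one of $n$ hypotheses at the least expected cost, using tests whose outcomes follow known, hypothesis-dependent distributions. Without noise this is the optimal decision tree problem, and its approximability is $\Theta(\log n)$. With noise, the known approximation ratios grow with a parameter that measures how noisy the instance is, and this parameter can be arbitrarily large.

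We remove that dependence. For repeatable tests, which is Chernoff's model of sequential experiments, we give an $\bigo(\log n)$-approximation for all priors, costs and outcome distributions, and for every error probability $\delta\le 1/3$. This improves on Gan, Jia and Li [NeurIPS 2021]. For persistent noise and zero error we give an $\bigo(\log n)$-approximation, improving on Jia, Navidi, Nagarajan and Ravi [JMLR 2024]. Both ratios are optimal up to a constant factor unless $\mathrm{P}=\mathrm{NP}$. For persistent noise and a penalty $L$ for a wrong answer, we approximate the Bayes risk within a factor $\bigo(\log(n/\delta))$ and an additive $\delta L$.

Our strategies follow the approach of Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf to searching graphs with errors: a single loop of multiplicative weight updates, in which the rounds spent on a heavy candidate are paid for by amortization.
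\end{abstract}

\section{Introduction}

We are given a set $V$ of $n$ \emph{hypotheses} and a set of \emph{tests}, and the following game is played.
\begin{quote}
A hidden \emph{target} $h^*\in V$ is drawn from a known prior $\pi$. In each round the Learner picks a test $e$, pays its cost $c_e>0$, and sees an outcome drawn from a known distribution $P_{h^*,e}$. Given the target, different tests have independent outcomes. Eventually the Learner stops and names a hypothesis. She wants to name the target while paying as little as possible in expectation.
\end{quote}
The game has two standard versions. In the \emph{repeatable} model, a test gives a fresh independent outcome each time it is performed. This is the sequential design of experiments of Chernoff~\cite{Che59}, also called active sequential hypothesis testing~\cite{NJ13}. In the \emph{persistent} model, a test always shows the same outcome, so it is useful only once. This is the usual model of diagnosis and of Bayesian active learning~\cite{GKR10,CHK17}. In the persistent model we allow a more general goal: $V$ is partitioned into \emph{classes}, and the Learner only has to name the class of the target.

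The input is an arbitrary table of distributions, so we look for an efficiently computable strategy whose cost is close to that of the best strategy for that table. The noiseless case is understood. Gupta, Nagarajan and Ravi~\cite{GNR17} achieve the ratio $\bigo(\log n)$ for all priors and costs. Chakaravarthy et al.~\cite{CPR11} show that, for some constant $c>0$, achieving the ratio $c\log n$ is NP-hard even for binary tests of unit cost.

Much less is known with noise. For repeatable tests and error probability $\delta$, Gan, Jia and Li~\cite{GJL21} obtain the ratio
\begin{equation}\label{eq:GJL}
\bigo\big(\xi^{-1}\log(n/\delta)\log n\big),
\end{equation}
where $\xi$ is a lower bound on the divergence between any two distinct outcome distributions of a test. For persistent noise and zero error, Jia, Navidi, Nagarajan and Ravi~\cite{JNNR24} obtain $\bigo(\rho+\log n)$. Here $\rho$ is the maximum number of noisy table entries per test or per hypothesis, whichever is smaller. For persistent noise and positive error, the guarantees of Chen et al.~\cite{CHKK15,CHK17} degrade as the tests become less reliable. For example, they lose a factor $(1-2p)^{-2}$ when binary outcomes are flipped with probability $p$. These are the best guarantees we are aware of, and none of them is polylogarithmic on all instances. They leave open whether noise makes the problem harder to approximate.

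\subsection{Our Contribution --- Ratios Independent of the Noise}

All results below hold for arbitrary priors, costs and distributions on a finite set of outcomes. Each of our strategies chooses its next test with polynomially many arithmetic operations, where logarithms and powers count as single operations. The hidden constants are absolute, and we do not optimize them.

A strategy is \emph{$\delta$-correct} if, for every target, it stops almost surely and names the target with probability at least $1-\delta$.

\begin{theorem}\label{th:repeat}
Consider the repeatable model, and suppose that every two hypotheses differ on some test. For every $\delta\in(0,1/3]$ there is an efficient deterministic $\delta$-correct strategy whose expected cost is $\bigo(\log n)$ times that of any $\delta$-correct strategy.
\end{theorem}

With persistent noise a prescribed error probability may be unattainable. We therefore fix a penalty $L>0$ and consider the \emph{risk} of a strategy, which is its expected cost plus $L$ times the probability that it names a wrong class.

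\begin{theorem}\label{th:risk}
In the persistent model, let $R^*$ be the minimum risk. For every $\delta\in(0,1]$ there is an efficient randomized strategy with risk at most $\bigo(\log(n/\delta))\cdot R^*+\delta L$.
\end{theorem}

\begin{theorem}\label{th:zero}
In the persistent model, suppose that some strategy never names a wrong class. Then there is an efficient deterministic strategy that never does so, and whose expected cost is at most $64(1+2\ln n)$ times that of any such strategy.
\end{theorem}

Theorem~\ref{th:zero} is a special case of a result on submodular cover under a mixture of $n$ product distributions, which we prove in Appendix~\ref{sec:cover}.

\paragraph{Two forms of Theorem~\ref{th:risk}.}
Let $c_{\min}$ be the least cost of a test. If answering at once has risk at most $c_{\min}$, then this is optimal. Otherwise $R^*\ge c_{\min}$, and $\delta=c_{\min}/L$ gives the purely multiplicative ratio $\bigo(\log(nL/c_{\min}))$. Alternatively, suppose we are told that some strategy has expected cost at most $C$ and error probability at most $\delta$. Then $L=C/\delta$ gives expected cost $\bigo(C\log(n/\delta))$ and error probability $\bigo(\delta\log(n/\delta))$.

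\paragraph{Comparison with earlier ratios.}
Theorem~\ref{th:repeat} removes from~\eqref{eq:GJL} both $\xi^{-1}$ and $\log(n/\delta)$, and it keeps the error probability of the strategy it competes with. Theorem~\ref{th:zero} removes the term $\rho$ from the ratio of~\cite{JNNR24}. On a noiseless instance, a deterministic $\delta$-correct strategy never errs. Hence both theorems contain the noiseless problem, and by~\cite{CPR11} their ratios are optimal up to a constant factor for efficient deterministic strategies, unless $\mathrm{P}=\mathrm{NP}$. We do not know whether the term $\log(1/\delta)$ in Theorem~\ref{th:risk} is needed.

\subsection{Our Contribution --- Algorithmic Techniques}

We start from the strategy of Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW19} for finding a vertex of a graph when some replies are lies. It divides the weight of a vertex by a parameter $\Gamma$ whenever a reply contradicts that vertex, and it always queries a weighted median. Progress may stall while one vertex is \emph{heavy}, that is, holds a large share of the weight. Earlier work~\cite{EKS16} set such vertices aside for later stages. The idea of~\cite{DTUW19} is to stay in the same loop, keep querying the heavy vertex, and amortize these rounds. At the end of the search, progress is measured by the weight outside the heavy vertex.

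We carry this plan over to arbitrary tests. The role of the median is played by the test that gives the most information per unit cost. We show that when no candidate is heavy, this test is within a constant factor as efficient as the optimal strategy, however noisy the tests are. The proof runs the optimal strategy against one fixed averaged environment.

When a candidate is heavy, we advance a resumable procedure, called its \emph{checker}, which drives down the weight of everything else. The amortization in~\cite{DTUW19} pairs opposite replies, which has no meaning for general tests. We instead charge all heavy rounds to those in which the heavy candidate is the true one. In Theorem~\ref{th:repeat} the checker uses likelihood ratios raised to a power $s\approx 1/\log(1/\delta)$. For binary symmetric noise this amounts to choosing $\Gamma=((1-p)/p)^s$, and it is this tuning that removes $\delta$ from the ratio.

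\subsection{Related Work}

Greedy strategies for noiseless decision trees were analyzed in~\cite{KPB99,Das04}, and the ratio $\bigo(\log n)$ for classes is due to~\cite{CLS14}. Adaptive submodular ranking~\cite{NKN20} and stochastic submodular cover~\cite{INZ16} are the two extreme cases of our Theorem~\ref{th:cover}, with deterministic outcomes and with $n=1$, respectively. We borrow the normalized gains of~\cite{AG11}. We also borrow from~\cite{INZ16,NKN20} the comparison with the tail of the optimal cost at every scale. Golovin, Krause and Ray~\cite{GKR10} handle persistent noise by treating each full vector of outcomes as a separate hypothesis, so their ratio can grow linearly with the number of noisy tests.

In the repeatable model, Chernoff's procedure is asymptotically optimal when the instance is fixed and $\delta\to0$. Naghshvar and Javidi~\cite{NJ13} give non-asymptotic bounds in terms of divergences of the instance, using strategies that alternate between exploring and confirming a leading hypothesis. Our two kinds of rounds have the same roles. Sharper bounds on the cost itself are known for particular families of tests, such as graph queries~\cite{EKS16,DTUW19} and group tests~\cite{Sca19,TS22,HKSZ24}.

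Running a strategy against a fixed reference model is the basis of the lower bounds in the decision--estimation framework~\cite{FKQR21,FGH23}. That theory concerns worst-case sample complexity with repeatable experiments of unit cost. Lemma~\ref{lem:change} is a variant of the subadditivity of the Hellinger distance for interactive protocols~\cite{Jay09,FKQR21}, extended to other exponents. Price and Zhou~\cite{PZ23} use multiplicative weights, with a special treatment of heavy regions, to compete with the optimal worst-case label complexity in agnostic active learning. Weighing information against progress on the objective, as in Appendix~\ref{sec:cover}, is in the spirit of~\cite{RV18,NKN20}.

\section{Preliminaries}

We assume that $n\ge2$, that $\pi(h)>0$ for all $h$, and that the set of tests and the set $\Y$ of outcomes are finite. The class of $h$ is $\kappa(h)$. In the repeatable model all classes are singletons. A strategy may be randomized, and it is defined on every sequence of outcomes.

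A \emph{transcript} $\sigma$ lists the tests performed so far with their outcomes. A test is \emph{available} if the model is repeatable or the test does not occur in $\sigma$. The \emph{weight} of a hypothesis is
\[\mu_\sigma(h)=\pi(h)\prod_{(e,y)\in\sigma}P_{h,e}(y),\]
and the weight of a set is the sum over its elements. The normalized weight $w=\mu_\sigma/\mu_\sigma(V)$ is the posterior of the target. A class $\kappa$ is \emph{heavy} if $w(\kappa)>1/16$.

An \emph{environment} is a family $Q=(Q_e)$ of distributions on $\Y$. It answers each test $e$ with an independent sample from $Q_e$. We write $\Pr_Q$ and $\E_Q$ for a run in this environment, and $\Pr_h$ and $\E_h$ for a run in $P_h=(P_{h,e})$. We write $\Pr_\kappa$ and $\E_\kappa$ when the target is drawn from $\pi$ conditioned on the class $\kappa$.

For a distribution $w$ on $V$, define the \emph{averaged environment}, the \emph{information} of a test, and the \emph{price} of information by
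\[Q^w_e=\sum_h w(h)P_{h,e},\qquad I_w(e)=\sum_h w(h)\,\KL(P_{h,e}\,\|\,Q^w_e),\qquad \beta(w)=\min_{e\text{ available}}\frac{c_e}{I_w(e)}.\]
Here $c/0=\min\emptyset=\infty$. If $w$ is the posterior, then $I_w(e)$ is the expected decrease of its entropy when $e$ is performed. Entropy lies in $[0,\ln n]$, and further observations do not increase it in expectation. So, given any history,
\begin{equation}\label{eq:entropy}
\text{the expected total information of all later tests is at most }\ln n.
\end{equation}

For $s\in(0,1/2]$ and distributions $Q,P$ on $\Y$, let
\[d_s(Q,P)=1-\sum_y Q(y)^{1-s}P(y)^s .\]
By H\"older's inequality $d_s\in[0,1]$. The inequality $-\ln x\ge1-x$ gives $\KL(P\|Q)\ge2d_{1/2}(Q,P)$.

A strategy is \emph{$B$-bounded} if it pays at most $B$ on every sequence of outcomes. To \emph{truncate} a strategy at $B$ is to stop it, with no answer, just before its total cost would exceed $B$. In the persistent model, to \emph{replay} a strategy from $\sigma$ is to run it from its beginning, answering the tests in $\sigma$ from the record and performing the others. Given the history and $h^*=h$, the available tests still have independent outcomes with laws $P_{h,e}$. So the replay in the environment $P_h$ has the conditional law of the original run.

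\section{Searching with Checkers}

A \emph{checker} for a class $\kappa$ is a procedure $K_\kappa$ that requests tests one at a time and may halt. It sees only the outcomes of its own requests. Let $\cost(K_\kappa)$ be the expected cost of running it alone under $\Pr_\kappa$. Its \emph{residual} is
\[\res(K_\kappa)=\E_\kappa\left[\min\left(1,\frac{\mu_\sigma(V\setminus\kappa)}{\mu_\sigma(\kappa)}\right)\right],\]
where $\sigma$ is its final transcript. A checker need not be defined after an outcome that is impossible under $\kappa$, because $\kappa$ is never heavy again.

Algorithm~\ref{alg:search} takes a checker for each class and a cap $L\in(0,\infty]$. In the persistent model, if a checker requests a test that was already performed, the request is answered from the record for free and the checker continues.

\begin{algorithm}[ht]
\caption{Search with checkers $(K_\kappa)$ and cap $L$.}\label{alg:search}
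$\mu\gets\pi$\;
\While{true}{
  $w\gets\mu/\mu(V)$, and $\kappa\gets$ a class of largest weight\;
  \eIf{$w(\kappa)>1/16$ \textup{(a heavy round)}}{
    resume $K_\kappa$ until it halts or requests an available test $e$\;
    \lIf{$K_\kappa$ has halted}{\Return $\kappa$}
    perform $e$ and pass its outcome $y$ to $K_\kappa$\;
  }{
    \lIf{$\beta(w)\ge L$}{\Return $\kappa$}
    perform a test $e$ that attains $\beta(w)$, with outcome $y$\;
  }
  \lFor{$h\in V$}{$\mu(h)\gets\mu(h)P_{h,e}(y)$}
}
\end{algorithm}

\subsection{Analysis of the Strategy}

A round that is not heavy is called \emph{light}. Let $\beta^*$ be the supremum of $\min(\beta(w),L)$ over the light rounds, and let $\beta^*=0$ if there are none. The next theorem is the common core of Theorems~\ref{th:repeat} and~\ref{th:risk}.

\begin{theorem}\label{th:main}
The expected cost of Algorithm~\ref{alg:search} is at most
\[\ln n\cdot\E[\beta^*]+16\sum_\kappa\pi(\kappa)\,\cost(K_\kappa).\]
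In the persistent model with $L<\infty$, if each $K_\kappa$ halts under $\Pr_\kappa$, then the error probability is at most
\[\E[\beta^*]/L+16\sum_\kappa\pi(\kappa)\,\res(K_\kappa).\]
\end{theorem}

We first prove four lemmas. The first three bound the price of information, and they are used again for the checkers. The fourth turns bounds on prices into bounds on costs.

\begin{lemma}\label{lem:change}
Let $Q,P$ be environments and let $s\in(0,1/2]$. Let $e_1,e_2,\dots$ be the tests performed by a $B$-bounded strategy, and put $D=\sum_i d_s(Q_{e_i},P_{e_i})$.
\begin{enumerate}
\item[(a)] For every event $E$ determined by the run, $\Pr_Q[E]\le2^{1/s}\Pr_P[E]+16\,\E_Q[D]$.
\item[(b)] Suppose that $s=1/2$ and that each $P_e$ is supported within the support of $Q_e$. Then every function $\varphi$ of the run with values in $[0,1]$ satisfies $\E_P[\varphi]\le4\,\E_Q[\varphi]+16\,\E_Q[D]$.
\end{enumerate}
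\end{lemma}
\begin{proof}
By conditioning on its coins, we may assume that the strategy is deterministic. The number $T$ of its tests is bounded. Let $y_i$ be the outcome of $e_i$, and put $\Lambda_t=\prod_{i\le t}P_{e_i}(y_i)/Q_{e_i}(y_i)$ and $X_t=\Lambda_t^s$. Under $Q$, the $t$-th test multiplies $X$ by a factor with conditional mean $1-d_s(Q_{e_t},P_{e_t})$. Let $\tau$ be the first $t$ with $X_t>2$, and let $\tau=T$ if there is none. Then
\[1-\E_Q[X_\tau]=\E_Q\sum_{t\le\tau}X_{t-1}\,d_s(Q_{e_t},P_{e_t})\le2\,\E_Q[D].\]
Since $\E_Q[\Lambda_\tau]\le1$ and $2s\le1$, Jensen's inequality gives $\E_Q[X_\tau^2]\le1$. Therefore
\begin{equation}\label{eq:second}
\E_Q[(1-X_\tau)^2]\le2(1-\E_Q[X_\tau])\le4\,\E_Q[D].
\end{equation}

(a) If $X_T<1/2$, then $|1-X_\tau|>1/2$. By~\eqref{eq:second} this has $Q$-probability at most $16\,\E_Q[D]$. Otherwise $\Lambda_T\ge2^{-1/s}$, so this part of $E$ has $Q$-probability at most $2^{1/s}\Pr_P[E]$.

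(b) For $x>2$ we have $x^2\le4(1-x)^2$. Hence $\Pr_P[X_\tau>2]=\E_Q[X_\tau^2\,\ind(X_\tau>2)]\le16\,\E_Q[D]$. If $X_\tau\le2$, then $\tau=T$ and $\Lambda_T\le4$, so these runs contribute at most $4\,\E_Q[\varphi]$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $w$ be a distribution on $V$ and let $Q=Q^w$. Consider a $B$-bounded strategy that uses available tests, and functions $\varphi_h$ of its run with values in $[0,1]$. Then
\[\sum_h w(h)\,\E_h[\varphi_h]\le4\sum_h w(h)\,\E_Q[\varphi_h]+8\,\E_Q\sum_i I_w(e_i),\]
and the last term is at most $8B/\beta(w)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:change}(b) with $P=P_h$ for each $h$ with $w(h)>0$, and average. All expectations on the right are taken in the same environment $Q$, so we may exchange the sum over $h$ with the sum over the tests. It remains to use $\sum_h w(h)\,d_{1/2}(Q_e,P_{h,e})\le I_w(e)/2$ and $I_w(e)\le c_e/\beta(w)$.
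\end{proof}

\begin{lemma}\label{lem:light}
Suppose that no class is heavy under $w$. Suppose also that some $B$-bounded strategy using available tests names the class of a target drawn from $w$ with probability at least $1/2$. Then $\beta(w)\le32B$.
\end{lemma}
\begin{proof}
Let $\varphi_h$ indicate that the strategy names $\kappa(h)$. Then
\[\sum_h w(h)\,\E_Q[\varphi_h]=\sum_\kappa w(\kappa)\Pr\nolimits_Q[\text{it names }\kappa]\le1/16 .\]
Lemma~\ref{lem:average} gives $1/2\le1/4+8B/\beta(w)$.
\end{proof}

\begin{lemma}\label{lem:account}
Let $(\F_t)_{t\ge0}$ be a filtration, and let $a_t,b_t\ge0$ be $\F_t$-measurable.
\begin{enumerate}
\item[(a)] If $\E[\sum_{i\ge t}a_i\mid\F_t]\le A$ for all $t$, then $\E\sum_t a_tb_t\le A\cdot\E[\sup_t b_t]$.
\item[(b)] If $Z\ge0$ and $\Pr[Z\ge b_t\mid\F_t]\ge p$ for all $t$, then $\E[\sup_t b_t]\le\E[Z]/p$.
\item[(c)] If $\sum_t a_t\le A$ always and $(b_t)$ is a supermartingale, then $\E\sum_t a_tb_t\le A\cdot\E[b_0]$.
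\end{enumerate}
\end{lemma}
\begin{proof}
For $x\ge0$, let $\tau$ be the first $t$ with $b_t>x$. Condition on $\F_t$ on each of the events $\tau=t$. In case (a) this gives $\E\sum_t a_t\ind(b_t>x)\le A\Pr[\tau<\infty]$. In case (b) it gives $\Pr[Z>x]\ge p\Pr[\tau<\infty]$. Both claims follow by integrating over $x$. For (c), note that $\sum_{i<t}a_ib_i+(A-\sum_{i<t}a_i)\,b_t$ is a nonnegative supermartingale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\F_t$ consist of all outcomes seen and all coins tossed up to the choice of the test in round $t$. A test performed in a light round costs $I_w(e)\,\beta(w)\le I_w(e)\,\beta^*$. By~\eqref{eq:entropy} and Lemma~\ref{lem:account}(a), the light rounds cost at most $\ln n\cdot\E[\beta^*]$ in expectation.

We now amortize the heavy rounds. Suppose that round $t$ performs a test $e_t$ for the heavy class $\kappa_t$. Then $\Pr[h^*\in\kappa_t\mid\F_t]>1/16$, and so
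\[\E\sum_{t\text{ heavy}}c_{e_t}\le16\;\E\sum_{t\text{ heavy}}c_{e_t}\,\ind(h^*\in\kappa_t).\]
Every test counted on the right was requested by the checker of the true class. Imagine that all outcomes are drawn in advance, with a separate table for each checker in the repeatable model. Then these tests belong to the run that this checker would make alone. So the last expectation is at most $\sum_\kappa\pi(\kappa)\cost(K_\kappa)$.

We turn to the error probability. If the algorithm returns in a light round, then $\beta^*=L$. This has probability at most $\E[\beta^*]/L$. Now let $x$ be a complete run of $K_\kappa$, with transcript $\sigma$. Let $M_x$ be the event that $K_\kappa$, run alone, makes the run $x$. Let $N_x\subseteq M_x$ be the event that the algorithm returns $\kappa$ in a heavy round after $K_\kappa$ has made this run. Since $\kappa$ is heavy at that moment, $\Pr[N_x,\,h^*\notin\kappa]\le15\Pr[N_x,\,h^*\in\kappa]$. Hence
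\[\Pr[N_x,\,h^*\notin\kappa]\le\min\big(\Pr[M_x,\,h^*\notin\kappa],\ 15\Pr[M_x,\,h^*\in\kappa]\big).\]
If the second probability on the right is positive, then the first is $\mu_\sigma(V\setminus\kappa)/\mu_\sigma(\kappa)$ times the second. Summing over $x$ gives at most $15\,\pi(\kappa)\res(K_\kappa)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:repeat}}

We may assume that $\delta\le1/16$. Indeed, by Hoeffding's inequality, a majority vote over $51$ independent runs turns a $1/3$-correct strategy into a $1/16$-correct one. Fix any $\delta$-correct strategy $\St^*$ with finite expected cost. Let $C_h$ be its expected cost when the target is $h$, and let $C=\sum_h\pi(h)C_h$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\text{$\St^*$ truncated at $B\ge8C_h$ names $h$ with $\Pr\nolimits_h$-probability at least $13/16$.}
\end{equation}
We run Algorithm~\ref{alg:search} with $L=\infty$.

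\paragraph{Light rounds.}
We claim that in every light round, the hypotheses with $256\,C_h\ge\beta(w)$ have total posterior at least $1/4$. Suppose not, and let $b$ be the largest $C_h$ among the remaining hypotheses. By~\eqref{eq:markov}, a fresh run of $\St^*$ truncated at $8b$ names a target drawn from $w$ with probability at least $\frac34\cdot\frac{13}{16}>\frac12$. Lemma~\ref{lem:light} then gives $\beta(w)\le256\,b<\beta(w)$, a contradiction.

In particular $\beta(w)$ is finite, so the algorithm never returns in a light round. Lemma~\ref{lem:account}(b) with $Z=256\,C_{h^*}$ gives $\E[\beta^*]\le1024\,C$.

\paragraph{The checker.}
Put
\[s=\frac1{\log_2(1/(4\delta))}\le\frac12,\qquad u=(\delta/n)^s .\]
The checker $K_h$ computes from its own transcript $\sigma$ the quantities
\[r_j=\prod_{(e,y)\in\sigma}\frac{P_{j,e}(y)}{P_{h,e}(y)},\qquad U=\sum_{j\ne h}r_j^s,\qquad \gamma(e)=\sum_{j\ne h}\frac{r_j^s}{U}\,d_s(P_{h,e},P_{j,e}).\]
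It halts if $U\le u$. Otherwise it requests a test that maximizes $\gamma(e)/c_e$. Under $\Pr_h$, a test $e$ multiplies $U$ by a factor with conditional mean $1-\gamma(e)$.

\begin{lemma}\label{lem:checker1}
We have $\cost(K_h)\le228\,(3+2\ln n)\,C_h$. For $j\neq h$, the checker $K_h$ halts with $\Pr_j$-probability at most $\delta/n$.
\end{lemma}
\begin{proof}
When $K_h$ halts we have $r_j\le\delta/n$. So every halting transcript is at most $\delta/n$ times as likely under $j$ as under $h$. This proves the second claim.

Fix a state of the checker with $U>u$. Consider a fresh run of $\St^*$ truncated at $8C_h$, and let $E$ be the event that it names $h$. Then $\Pr_h[E]\ge13/16$ by~\eqref{eq:markov}, while $2^{1/s}\Pr_j[E]\le2^{1/s}\delta=1/4$ for all $j\ne h$. Lemma~\ref{lem:change}(a) with $Q=P_h$ and $P=P_j$ gives
\[\E_h\sum_i d_s(P_{h,e_i},P_{j,e_i})\ge9/256 .\]
Averaging over $j$ with the current coefficients $r_j^s/U$ gives $\E_h\sum_i\gamma(e_i)\ge9/256$. This run costs at most $8C_h$. So the test chosen by the checker satisfies
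\[c_e\le\tfrac{2048}{9}\,C_h\,\gamma(e)\le228\,C_h\,\gamma(e).\]

It remains to bound the expected sum of $\gamma(e)$ over the requested tests. Let $\psi(x)=x/u$ for $0\le x\le u$, and let $\psi(x)=1+\ln(x/u)$ for $x>u$. This function is concave and nonnegative. If $U>u$ and $U'$ is the value after the test $e$, then
\[\E_h[\psi(U')]\le\psi\big((1-\gamma(e))U\big)\le\psi(U)-\gamma(e)\,U\psi'(U)=\psi(U)-\gamma(e).\]
So the expected sum is at most $\psi(n-1)\le1+(1+s)\ln n+s\ln(1/\delta)$. Since $\delta\le1/16$, we have $s\ln(1/\delta)\le2\ln2$. The sum is thus at most $3+2\ln n$.
\end{proof}

By Theorem~\ref{th:main} the expected cost is $\bigo(\log n)\cdot C$. It is finite and the prior is positive, so the algorithm stops almost surely for every target. It names $h$ only after $K_h$ has halted. By Lemma~\ref{lem:checker1} and a union bound, it errs with probability at most $\delta$ for every target. \qed

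\subsection{Proof of Theorem~\ref{th:risk}}

Let $\St^*$ be a strategy of risk $R^*$. We may take it to be deterministic. Draw the target and the outcomes of all tests in advance, and let $Z$ be the cost of $\St^*$, plus $L$ if it errs. Then $Z$ takes finitely many values and $\E[Z]=R^*$. Note that if $Z\le B<L$, then $\St^*$ is correct and pays at most $B$. We run Algorithm~\ref{alg:search} with the penalty $L$ as the cap.

\paragraph{Light rounds.}
We claim that in every light round, $32Z\ge\min(\beta(w),L)$ holds with conditional probability at least $1/2$. Otherwise there is some $B<\min(\beta(w),L)/32$ such that $Z\le B$ has conditional probability above $1/2$. Truncate $\St^*$ at $B$ and replay it from the current transcript. Lemma~\ref{lem:light} gives $\beta(w)\le32B$, a contradiction. By Lemma~\ref{lem:account}(b),
\begin{equation}\label{eq:betastar}
\E[\beta^*]\le64\,R^*.
\end{equation}

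\paragraph{The checker.}
Two new difficulties arise. Some hypotheses may be too expensive to refute. As in prize-collecting set cover, we allow the checker to write them off for a penalty. Moreover, the checker may have to learn which member of its class is the target before it can refute anything. We therefore let it divide its spending equally between learning and refuting.

Fix a class $\kappa$ and put $\lambda=\ln(16n/\delta)$. The checker keeps its own transcript $\sigma$, to which availability now refers. It also keeps a set $A$ of \emph{active} hypotheses, initially $V\setminus\kappa$, and a counter $S$, initially $0$. From now on, $w$ is the restriction of $\mu_\sigma$ to $\kappa$, normalized, and $Q=Q^w$. Thus $Q_e$ is the law of the outcome of an available test $e$ under $\Pr_\kappa$, given $\sigma$. Put
\[r_j=\frac{\mu_\sigma(j)}{\mu_\sigma(\kappa)}\quad(j\notin\kappa),\qquad U=\sum_{j\in A}\sqrt{r_j},\qquad u_j=\frac{\sqrt{r_j}}{U}.\]
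A hypothesis with $r_j=0$ leaves $A$ automatically. The possible \emph{checking moves} are the following.
\begin{center}
\begin{tabular}{lcc}
\toprule
Move & Payment & Gain\\
\midrule
request an available test $e$ & $c_e$ & $\sum_{j\in A}u_j\,d_{1/2}(Q_e,P_{j,e})$\\
discard some $j\in A$ from $A$ & $Lr_j$ & $u_j$\\
abort, that is, make $A$ empty & $L$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The last two payments are only bookkeeping. Let $\beta_2\le L$ be the least ratio of payment to gain. Choose a checking move that attains it, and let $q_2$ be its payment. Let $\beta_1=\beta(w)$. If $\beta_1<\infty$, the \emph{learning move} requests a test that attains $\beta_1$, and its payment $q_1$ is the cost of that test.

In each step, the checker makes the learning move with probability $q_2/(q_1+q_2)$, and the checking move otherwise. If $\beta_1=\infty$, it always makes the checking move. The gain of each checking move made is added to $S$. The checker halts when $A=\emptyset$ or $S\ge\lambda$. Every step uses up a test or a hypothesis, so it does halt. Let $\Pi_\kappa$ be its expected total payment under $\Pr_\kappa$, and let $U_\kappa$ be the initial value of $U$.

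\begin{lemma}\label{lem:residual}
We have $\cost(K_\kappa)+L\cdot\res(K_\kappa)\le\Pi_\kappa+Le^{-\lambda}U_\kappa$.
\end{lemma}
\begin{proof}
We work under $\Pr_\kappa$. A test $e$ multiplies $r_j$ by $P_{j,e}(y)/Q_e(y)$, where $y$ is drawn from $Q_e$. So each $r_j$ is a supermartingale. A checking move of gain $g$ multiplies $U$ by a factor with mean $1-g\le e^{-g}$, and a learning move multiplies it by a factor with mean at most $1$. Hence $Ue^S$ is a supermartingale. At the end either $U=0$ or $S\ge\lambda$, so the final $U$ has expectation at most $e^{-\lambda}U_\kappa$.

At the end we also have $\sum_{j\in A}r_j\le U^2$ and $\min(1,U^2)\le U$. Thus
\[\min\Big(1,\sum_{j\notin\kappa}r_j\Big)\le\ind(\text{aborted})+\sum_{j\text{ discarded}}r_j+U.\]
Since $r_j$ is a supermartingale, we may replace its final value by its value at the time of the discard without decreasing the expectation. So $L$ times the first two terms is covered, in expectation, by the payments for aborting and discarding. The other payments sum to the cost of the tests.
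\end{proof}

We compare the payments with
\[v(\sigma)=\E_\kappa[Z\mid\sigma]+L\sum_{j\notin\kappa}r_j\Pr\nolimits_j[\St^*\text{ names }\kappa\mid\sigma],\]
where terms with $r_j=0$ are omitted. Under $\Pr_\kappa$ the first term is a martingale. The sum in the second term equals $\Pr[\sigma,\ h^*\notin\kappa,\ \St^*\text{ names }\kappa]/\Pr[\sigma,\ h^*\in\kappa]$, which is a supermartingale. Let $v_\kappa$ be the initial value of $v$. Then
\begin{equation}\label{eq:vsum}
\sum_\kappa\pi(\kappa)\,v_\kappa=R^*+L\Pr[\St^*\text{ errs}]\le2R^*.
\end{equation}

\begin{lemma}\label{lem:payments}
We have $\Pi_\kappa\le\big(256\ln n+1088(\lambda+1)\big)\,v_\kappa$.
\end{lemma}
\begin{proof}
In a given step, let $B$ be the least number with $\Pr_\kappa[Z\le B\mid\sigma]\ge3/4$. Then $\Pr_\kappa[Z\ge B\mid\sigma]\ge1/4$, and so $B\le4v(\sigma)$. Call the step \emph{informative} if $\beta_1\le32B$. We claim that
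\begin{equation}\label{eq:beta2}
\beta_2\le544\,v(\sigma)\quad\text{in every step that is not informative.}
\end{equation}
If $B\ge L$, then $\beta_2\le L\le4v(\sigma)$. So suppose that $B<L$. Truncate $\St^*$ at $B$, replay it from $\sigma$, and let $E$ be the event that the replay names $\kappa$. Then $\sum_h w(h)\Pr_h[E]\ge3/4$. Lemma~\ref{lem:average} gives $3/4\le4\Pr_Q[E]+8B/\beta_1$. Since $\beta_1>32B$, it follows that $\Pr_Q[E]\ge1/8$.

Now apply Lemma~\ref{lem:change}(a) with $s=1/2$ and $P=P_j$, and average over $j\in A$ with the coefficients $u_j$. By the definition of $\beta_2$, each available test $e$ has gain at most $c_e/\beta_2$, and $u_j\le Lr_j/\beta_2$. We obtain
\[\frac18\le4\sum_{j\in A}u_j\Pr\nolimits_j[E]+\frac{16B}{\beta_2}\le\frac{4v(\sigma)+64v(\sigma)}{\beta_2},\]
which proves~\eqref{eq:beta2}.

When $\beta_1<\infty$, the expected payments for the two moves of a step are equal, as both are $q_1q_2/(q_1+q_2)$. So $\Pi_\kappa$ is at most twice the sum of two quantities. The first is the expected payment for learning moves in informative steps. The second is the expected payment for checking moves in the other steps.

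A learning move pays $\beta_1$ times its information. In an informative step, $32Z\ge\beta_1$ holds with conditional probability at least $1/4$. Apply~\eqref{eq:entropy} to the posterior within $\kappa$, and use parts (a) and (b) of Lemma~\ref{lem:account}. This bounds the first quantity by $128\ln n\cdot\E_\kappa[Z]\le128\ln n\cdot v_\kappa$.

A checking move pays $\beta_2$ times its gain, and the gains always sum to at most $\lambda+1$. Use~\eqref{eq:beta2} and Lemma~\ref{lem:account}(c), with $b_t$ the current value of $v$ and with the coin of step $t$ included in $\F_t$. This bounds the second quantity by $544(\lambda+1)\,v_\kappa$.
\end{proof}

Finally, by the Cauchy--Schwarz inequality,
\[\sum_\kappa\pi(\kappa)\,U_\kappa=\sum_\kappa\sum_{j\notin\kappa}\sqrt{\pi(\kappa)\pi(j)}\le n.\]
We combine Theorem~\ref{th:main}, Lemmas~\ref{lem:residual} and~\ref{lem:payments}, and the bounds~\eqref{eq:betastar} and~\eqref{eq:vsum}. The risk is at most
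\[64(1+\ln n)R^*+32\big(256\ln n+1088(\lambda+1)\big)R^*+16Lne^{-\lambda}=\bigo(\log(n/\delta))\,R^*+\delta L. \qquad\qed\]

\section{Conclusions}

Both for repeatable tests and for zero-error diagnosis with persistent noise, optimal strategies can be approximated as well as in the noiseless case, up to a constant factor. The appendix shows that the same holds for submodular goals.

Two questions remain. The first is whether the risk in the persistent model can be approximated within $\bigo(\log n)$ for every penalty, including penalties that are superpolynomial in $n$ relative to the costs. By Theorem~\ref{th:main} and~\eqref{eq:betastar}, only the checker would have to be improved. The second is whether Theorem~\ref{th:repeat} extends from single hypotheses to classes with the same ratio.

\begin{thebibliography}{DTUW19}\small

\bibitem[AG11]{AG11} Y. Azar and I. Gamzu. Ranking with submodular valuations. In \emph{SODA}, 2011.

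\bibitem[Che59]{Che59} H. Chernoff. Sequential design of experiments. \emph{Ann. Math. Statist.}, 30(3), 1959.

\bibitem[CHK17]{CHK17} Y. Chen, S. H. Hassani, and A. Krause. Near-optimal Bayesian active learning with correlated and noisy tests. In \emph{AISTATS}, 2017.

\bibitem[CHKK15]{CHKK15} Y. Chen, S. H. Hassani, A. Karbasi, and A. Krause. Sequential information maximization: When is greedy near-optimal? In \emph{COLT}, 2015.

\bibitem[CLS14]{CLS14} F. Cicalese, E. Laber, and A. M. Saettler. Diagnosis determination: Decision trees optimizing simultaneously worst and expected testing cost. In \emph{ICML}, 2014.

\bibitem[CPR+11]{CPR11} V. T. Chakaravarthy, V. Pandit, S. Roy, P. Awasthi, and M. K. Mohania. Decision trees for entity identification: Approximation algorithms and hardness results. \emph{ACM Trans. Algorithms}, 7(2), 2011.

\bibitem[Das04]{Das04} S. Dasgupta. Analysis of a greedy active learning strategy. In \emph{NIPS}, 2004.

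\bibitem[DTUW19]{DTUW19} D. Dereniowski, S. Tiegel, P. Uzna\'nski, and D. Wolleb-Graf. A framework for searching in graphs in the presence of errors. In \emph{SOSA}, 2019.

\bibitem[EKS16]{EKS16} E. Emamjomeh-Zadeh, D. Kempe, and V. Singhal. Deterministic and probabilistic binary search in graphs. In \emph{STOC}, 2016.

\bibitem[FGH23]{FGH23} D. J. Foster, N. Golowich, and Y. Han. Tight guarantees for interactive decision making with the decision-estimation coefficient. In \emph{COLT}, 2023.

\bibitem[FKQR21]{FKQR21} D. J. Foster, S. M. Kakade, J. Qian, and A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.

\bibitem[GJL21]{GJL21} K. Gan, S. Jia, and A. A. Li. Greedy approximation algorithms for active sequential hypothesis testing. In \emph{NeurIPS}, 2021.

\bibitem[GKR10]{GKR10} D. Golovin, A. Krause, and D. Ray. Near-optimal Bayesian active learning with noisy observations. In \emph{NIPS}, 2010.

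\bibitem[GNR17]{GNR17} A. Gupta, V. Nagarajan, and R. Ravi. Approximation algorithms for optimal decision trees and adaptive TSP problems. \emph{Math. Oper. Res.}, 42(3), 2017.

\bibitem[HKSZ24]{HKSZ24} L. Hintze, L. Krieg, O. Scheftelowitsch, and H. Zhu. Noisy linear group testing: Exact thresholds and efficient algorithms. arXiv:2411.03839, 2024.

\bibitem[INZ16]{INZ16} S. Im, V. Nagarajan, and R. van der Zwaan. Minimum latency submodular cover. \emph{ACM Trans. Algorithms}, 13(1), 2016.

\bibitem[Jay09]{Jay09} T. S. Jayram. Hellinger strikes back: A note on the multi-party information complexity of AND. In \emph{APPROX-RANDOM}, 2009.

\bibitem[JNNR24]{JNNR24} S. Jia, F. Navidi, V. Nagarajan, and R. Ravi. Optimal decision tree and adaptive submodular ranking with noisy outcomes. \emph{J. Mach. Learn. Res.}, 25, 2024.

\bibitem[KPB99]{KPB99} S. R. Kosaraju, T. M. Przytycka, and R. Borgstrom. On an optimal split tree problem. In \emph{WADS}, 1999.

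\bibitem[NJ13]{NJ13} M. Naghshvar and T. Javidi. Active sequential hypothesis testing. \emph{Ann. Statist.}, 41(6), 2013.

\bibitem[NKN20]{NKN20} F. Navidi, P. Kambadur, and V. Nagarajan. Adaptive submodular ranking and routing. \emph{Oper. Res.}, 68(3), 2020.

\bibitem[PZ23]{PZ23} E. Price and Y. Zhou. A competitive algorithm for agnostic active learning. In \emph{NeurIPS}, 2023.

\bibitem[RV18]{RV18} D. Russo and B. Van Roy. Learning to optimize via information-directed sampling. \emph{Oper. Res.}, 66(1), 2018.

\bibitem[Sca19]{Sca19} J. Scarlett. Noisy adaptive group testing: Bounds and algorithms. \emph{IEEE Trans. Inf. Theory}, 65(6), 2019.

\bibitem[TS22]{TS22} B. Teo and J. Scarlett. Noisy adaptive group testing via noisy binary search. \emph{IEEE Trans. Inf. Theory}, 68(5), 2022.

\end{thebibliography}

\appendix

\section{More General Goals: Submodular Cover}\label{sec:cover}

We stay in the persistent model. Each hypothesis $h$ now comes with a monotone submodular function $f_h$, which maps sets of pairs (test, outcome) to $[0,1]$. A transcript $\sigma$ \emph{covers} $h$ if $f_h(\sigma)=1$. We assume that $h$ is covered once all tests are performed, for any outcomes possible under $h$. We also assume that no $f_h$ takes a value in $(1-\varepsilon,1)$, where $0<\varepsilon\le1$. The Learner pays for tests until the target is covered. This is adaptive submodular ranking with noise~\cite{JNNR24}, here with arbitrary outcome distributions.

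No hypothesis need ever become heavy in this problem. We therefore merge the two kinds of rounds, and credit each hypothesis with its own progress in proportion to its weight. Let $w$ be the restriction of $\mu_\sigma$ to the uncovered hypotheses, normalized. For an uncovered $h$ and an available test $e$, put
\[g_h(e,y)=\frac{f_h(\sigma\cup\{(e,y)\})-f_h(\sigma)}{1-f_h(\sigma)},\qquad \gamma_h(e)=\sum_y P_{h,e}(y)\,g_h(e,y),\]
\[G(e)=I_w(e)+\sum_h w(h)\,\gamma_h(e).\]
As long as some uncovered hypothesis has positive weight, the strategy performs an available test that minimizes $c_e/G(e)$.

\begin{theorem}\label{th:cover}
The expected cost of this strategy is at most $64\,(1+\ln(n/\varepsilon))$ times the optimum.
\end{theorem}

\subsection*{Proof of Theorem~\ref{th:cover}}

Draw the target and all outcomes in advance. Let $Z$ be the amount that an optimal deterministic strategy pays until the target is covered. Let $\F_t$ consist of our transcript after $t$ tests, together with the information whether the target has been covered, and when. While the target is uncovered, its posterior given $\F_t$ is $w$. In that case, let $a_t=G(e)$ and $b_t=c_e/G(e)$ for the next test $e$. Otherwise let $a_t=b_t=0$.

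We first show that
\begin{equation}\label{eq:coverprice}
\Pr[32Z\ge b_t\mid\F_t]\ge1/2 .
\end{equation}
This also shows that $b_t$ is finite, so that our cost is $\sum_t a_tb_t$. If~\eqref{eq:coverprice} fails, then there is some $B<b_t/32$ with $\Pr[Z\le B\mid\F_t]>1/2$. Truncate the optimal strategy at $B$ and replay it from the current transcript $\sigma$. Let $(e_1,y_1),(e_2,y_2),\dots$ be the new tests of the replay and their outcomes. Let $p_h$ be the $\Pr_h$-probability that these pairs together with $\sigma$ cover $h$. By monotonicity, $\sum_h w(h)\,p_h>1/2$.

Keep $g_h$, $\gamma_h$ and $G$ fixed at their values for $\sigma$. Let $W_{h,i}=\sum_{l\le i}\gamma_h(e_l)$, and let $W_h$ be the full sum. If $h$ gets covered, then $\sum_i g_h(e_i,y_i)\ge1$ by submodularity. Since $W_{h,i}$ is determined before $y_i$ is seen,
\begin{align*}
p_h&\le\Pr\nolimits_h[W_h>1]+\E_h\sum_i g_h(e_i,y_i)\,\ind(W_{h,i}\le1)\\
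&=\Pr\nolimits_h[W_h>1]+\E_h\sum_i\gamma_h(e_i)\,\ind(W_{h,i}\le1)\;\le\;2\,\E_h[\min(1,W_h)].
\end{align*}
Lemma~\ref{lem:average} with $\varphi_h=\min(1,W_h)$ and $Q=Q^w$ now gives
\[\frac14<4\,\E_Q\sum_i\sum_h w(h)\gamma_h(e_i)+8\,\E_Q\sum_i I_w(e_i)\le8\,\E_Q\sum_i G(e_i)\le\frac{8B}{b_t}.\]
This contradicts $B<b_t/32$, and so~\eqref{eq:coverprice} holds.

Next we bound $\E[\sum_{i\ge t}a_i\mid\F_t]$. By~\eqref{eq:entropy}, the information terms contribute at most $\ln n$. The term $\sum_h w(h)\gamma_h(e)$ is the conditional expectation of the fraction of $1-f_{h^*}$ that the next test removes. On every run, these fractions sum to at most $1+\ln(1/\varepsilon)$. Indeed, the last one is at most $1$, and each earlier one is at most the decrease of $\ln(1-f_{h^*})$, which stays in $[\ln\varepsilon,0]$ until the last test. So the conditional expectation is at most $1+\ln(n/\varepsilon)$. Parts (a) and (b) of Lemma~\ref{lem:account} bound the expected cost by $64(1+\ln(n/\varepsilon))\,\E[Z]$. \qed

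\subsection*{Proof of Theorem~\ref{th:zero}}

Assume that there are at least two classes. Say that a pair $(e,y)$ \emph{refutes} $j$ if $P_{j,e}(y)=0$. Let $f_h(\sigma)$ be the fraction of the hypotheses outside $\kappa(h)$ that are refuted by some pair in $\sigma$. This is a coverage function, so it is monotone and submodular, and we may take $\varepsilon=1/n$.

The target is never refuted. So it is covered exactly when all unrefuted hypotheses lie in one class, and then all of them are covered. The strategy of Theorem~\ref{th:cover} stops at this moment and can name the class. Conversely, every hypothesis has positive prior, so a strategy that never errs cannot stop before the target is covered. As such a strategy exists, performing all tests always covers the target. The claim follows from Theorem~\ref{th:cover}. \qed

\section{Summary of Results}

Table~\ref{tab:summary} lists the guarantees. The parameters $\xi$, $\rho$ and $p$ are the measures of noise described in the introduction. The earlier bound in the second row is for binary outcomes, and it compares with the worst-case cost of a strategy that has a smaller error probability.

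\begin{table}[ht]
\centering\footnotesize
\caption{Approximation ratios for $n$ hypotheses.}\label{tab:summary}
\medskip
\begin{tabular}{lllll}
\toprule
\emph{Model} & \emph{Goal} & \emph{Earlier ratio} & \emph{This paper} & \emph{Thm.}\\
\midrule
repeatable & $\delta$-correct & $\bigo(\xi^{-1}\log\frac n\delta\log n)$ \cite{GJL21} & $\bigo(\log n)$ & \ref{th:repeat}\\[3pt]
persistent & positive error & $(1-2p)^{-2}\cdot\mathrm{polylog}$ \cite{CHK17} & $\bigo(\log\frac n\delta)$, additive $\delta L$ & \ref{th:risk}\\[3pt]
persistent & zero error & $\bigo(\rho+\log n)$ \cite{JNNR24} & $\bigo(\log n)$ & \ref{th:zero}\\[3pt]
persistent & submodular cover & $\bigo(\rho+\log\frac n\varepsilon)$ \cite{JNNR24} & $\bigo(\log\frac n\varepsilon)$ & \ref{th:cover}\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
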